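\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spread}{\mathsf{Spread}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\FindAtom}{\mathtt{FindAtom}}
\newcommand{\Shrink}{\mathtt{Shrink}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\PTime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
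\newcommand{\QP}{\mathsf{QP}}

\title{The Complexity of Learning\\ Monotone Term Decision Lists from Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1997, Guijarro, Lav\'in and Raghavan began the study of exact learning for monotone term decision lists, a model that generalises both monotone DNF formulas and decision trees. Polynomial-time algorithms using membership and equivalence queries are known for several subclasses, but the general case has remained open. We show that lists with $m$ terms over $n$ variables can be learnt deterministically in quasi-polynomial time $n^{O(\log^2 m\log\log m)}$, with no restriction on the width of the terms or on the number of times the output alternates. For terms of width at most $k$, we give a second algorithm that runs in time $\poly(n,m)\cdot(k+\log m)^{O(k)}$.

The hypotheses of these algorithms are not decision lists. For learners that must use monotone term decision lists as hypotheses, we answer the question of polynomial-time learnability negatively, unless $\PTime=\NP$.
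\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

\paragraph*{Learning from queries.}
In Angluin's model of exact learning~\cite{Ang88}, an algorithm has to identify an unknown Boolean function. It may ask for the value of the function on an input (a membership query), and it may submit a hypothesis, receiving a counterexample if the hypothesis is wrong (an equivalence query). Two central results in this model are the polynomial-time algorithms for monotone DNF formulas~\cite{Val84,Ang88} and for decision trees~\cite{Bsh95}. For arbitrary DNF formulas, on the other hand, membership queries do not help with polynomial-time prediction, under cryptographic assumptions~\cite{AK95}.

\paragraph*{Monotone term decision lists.}
A decision list~\cite{Riv87} is a sequence of rules ``if the term $t_i$ is satisfied, output $b_i$'', in which the first applicable rule decides. Guijarro, Lav\'in and Raghavan~\cite{GLR97,GLR01} proposed to study lists whose terms have arbitrary width but contain no negations. Monotone DNF formulas and decision trees both translate into such lists with essentially no increase in size. So do the AND-decision trees used in communication complexity~\cite{KLMY21}.

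\paragraph*{Known algorithms.}
Guijarro, Lav\'in and Raghavan proved that lists with a constant number of terms can be learnt from membership queries alone, and that a subclass called disj-MDL can be learnt in polynomial time from both kinds of queries. They also showed that proper equivalence queries alone do not suffice for the whole class~\cite{GLR01}. Lists whose terms have width at most $k$ can be learnt in time $n^{O(k)}$~\cite{Riv87,Sim95}.

Another line of work restricts the number of alternations. Takimoto, Sakai and Maruoka~\cite{TSM00} considered the closely related formulas $g_1\oplus\dots\oplus g_d$, where the $g_i$ are nested monotone DNF formulas, for constant~$d$. In 2025, Bshouty~\cite{Bsh25} showed that any Boolean combination of $d$ monotone DNF formulas with $m$ terms in total can be learnt in time $O(n^2)\cdot(m/d+1)^d$. This applies to a list whose output changes $d$ times, but the bound is exponential in $m$ when $d$ is proportional to~$m$. We are not aware of any earlier algorithm that learns all lists of polynomial size in time $2^{n^{o(1)}}$.

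\paragraph*{The general case.}
These works leave open whether the whole class can be learnt efficiently from membership and equivalence queries. The question has two versions.
\begin{description}
\item[Unrestricted learning.] How fast can a list be learnt if any circuit is allowed as a hypothesis?
\item[Proper learning.] Can a list be learnt in polynomial time if the hypotheses must themselves be monotone term decision lists?
\end{description}
The difficulty is that terms hide each other. For a monotone DNF formula, deleting variables from a positive input eventually exposes a term. In a list, a term $t$ may only become visible when it overrides another term $u$, so that the same procedure exposes $t\cup u$. After $d$ alternations one is dealing with unions of $d$ terms, and there may be exponentially many of those.

\subsection{Contributions}

\begin{description}
\item[1. Learning in quasi-polynomial time.] Our main result is a deterministic algorithm that learns every monotone term decision list of size $m$ with $n^{O(\log^2m)}$ queries, in time $n^{O(\log^2m\log\log m)}$ (Theorem~\ref{th:main} and Corollary~\ref{cor:classes}). The algorithm does not try to recover the terms or their order. It collects unions of logarithmically many terms, and uses them to evaluate the target by a recursive majority vote.

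\item[2. Lists of small width.] Lists of width $k$ can be learnt in time $\poly(n,m)\cdot(k+\log m)^{O(k)}$ (Theorem~\ref{th:width}). For polynomial size and logarithmic width, this improves the bound $n^{O(\log n)}$ to $n^{O(\log\log n)}$.

\item[3. Hardness of proper learning.] Unless $\PTime=\NP$, no polynomial-time algorithm learns monotone term decision lists properly, even if its hypotheses may be larger than the target by an arbitrary polynomial (Theorem~\ref{th:hard}). We also obtain a quasi-polynomial lower bound under a stronger assumption, and we show that the minimal size of a list cannot be approximated within any polynomial (Corollary~\ref{cor:min}).
\end{description}

The third item answers the question on proper learning. The first one gives a quasi-polynomial answer to the unrestricted question; we do not determine whether polynomial time is possible there.

\paragraph*{Techniques from earlier work.}
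Our way of shrinking counterexamples extends the descent of Valiant and Angluin~\cite{Val84,Ang88} to several inputs at once, and we analyse it with an Occam counting argument~\cite{BEHW87}. Gopalan, Nisan, Servedio, Talwar and Wigderson~\cite{GNSTW16} used recursive majority votes to evaluate functions of low sensitivity. Our targets may have sensitivity $n$, so the main task is to decide which variables may be deleted while keeping the recursion shallow. For this we combine a dichotomy in the style of the sunflower lemma~\cite{ER60} with iterative reweighting, as in~\cite{Cla95}. The hypotheses of Section~\ref{sec:width} are related to the simulation of $\PTime^{\NP}$ by symmetric games~\cite{RS98}.

The hardness proof uses the encoding of graph colouring of Pitt and Valiant~\cite{PV88}, and simulates the oracles of a proper learner as in~\cite{PR96}. Its basic gadget is the edge indicator of a graph, which Koch, Strassle and Tan~\cite{KST23} used for decision trees. Pitt and Warmuth~\cite{PW93} obtained gaps of arbitrary polynomial size for finite automata.

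\section{Preliminaries}

\paragraph*{Basic notations.}
We write $[n]=\{1,\dots,n\}$ and identify an assignment to $n$ variables with the set of variables that it makes true. A Boolean function is thus a map $f\colon 2^{[n]}\to\{0,1\}$. For $t\subseteq x$, we let $[t,x]=\{z\mid t\subseteq z\subseteq x\}$. For a family of sets $\cA$, we let $\cA[x]=\{A\in\cA\mid A\subseteq x\}$. Two sets \emph{meet} if they are not disjoint. The symbol $\log$ denotes the logarithm in base $2$, and $\QP$ denotes deterministic quasi-polynomial time.

\subsection{Decision lists and exact learning}

\paragraph*{Lists.}
A \emph{monotone term decision list} (from now on, a \emph{list}) is a sequence of \emph{rules} $L=(t_1,b_1),\dots,(t_m,b_m)$, where $t_i\subseteq[n]$, $b_i\in\{0,1\}$ and $t_m=\emptyset$. The sets $t_i$ are its \emph{terms}, $m$ is its \emph{size}, and $\max_i|t_i|$ is its \emph{width}. On an input $x$, the first rule $(t_i,b_i)$ such that $t_i\subseteq x$ \emph{fires}, and $L(x)=b_i$.

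\begin{remark}\label{rmk:interval}
If a rule $(t,b)$ fires on $x$, then it fires on every $z\in[t,x]$. Indeed, $z$ contains $t$, and it contains no earlier term because $x$ does not.
\end{remark}

\paragraph*{Learners.}
A \emph{learner} is a deterministic algorithm that receives $n$ and a bound $m$ on the size of an unknown \emph{target} $f$. We assume throughout that $n\ge2$ and $m\ge4$. A \emph{membership query} $x$ returns $f(x)$. An \emph{equivalence query} is a hypothesis $h$, given as a Boolean circuit. It returns ``yes'' if $h=f$, and otherwise an arbitrary \emph{counterexample} $x$ with $h(x)\neq f(x)$. The learner must output a hypothesis equal to $f$. Its running time includes the time needed to write down its queries and its output. It is \emph{proper} if all its hypotheses, including the output, are given as lists.

We will describe hypotheses by algorithms that evaluate them. These can be turned into circuits with polynomial overhead.

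\subsection{Witnesses and bases}

Our algorithms use no property of lists other than Remark~\ref{rmk:interval}.

\begin{definition}
A set $t\subseteq x$ is a \emph{witness} for $x$ (with respect to $f$) if $f$ is constant on $[t,x]$. A family $\cT\subseteq2^{[n]}$ is a \emph{base} of $f$ if it contains a witness for every $x\subseteq[n]$.
\end{definition}

Every base contains $\emptyset$, which is the only witness for $\emptyset$.

\begin{example}
Consider the list $(\{1,2\},1),(\{2,3\},0),(\{3\},1),(\emptyset,0)$ and the input $x=\{2,3,4\}$, which has value $0$. The set $\{2,3\}$ is a witness for $x$. The set $\emptyset$ also has value $0$, but it is not a witness for $x$, since $\{3\}$ has value $1$.
\end{example}

An \emph{AND-decision tree} is a binary decision tree whose inner nodes test conditions of the form $t\subseteq x$.

\begin{lemma}\label{lem:bases}
A function has a base of size at most $m$ if it is represented by any of the following:
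\begin{enumerate}
\item a list of size at most $m$;
\item an AND-decision tree with at most $m$ leaves;
\item a formula $g_1\oplus\dots\oplus g_d$, where $g_d\Rightarrow\dots\Rightarrow g_1$ are monotone DNF formulas with fewer than $m$ terms in total.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms of a list form a base by Remark~\ref{rmk:interval}. In a tree, associate with each leaf the union $t$ of the tests answered positively on the path to it. If $x$ reaches this leaf, then so does every $z\in[t,x]$. In the third case, we obtain a list of size at most $m$ by writing the terms of $g_d,g_{d-1},\dots,g_1$ in this order, giving those of $g_i$ the output $i\bmod2$, and appending $(\emptyset,0)$.
\end{proof}

\section{Learning in quasi-polynomial time}\label{sec:main}

\subsection{Statements of the results}

\begin{theorem}[Quasi-polynomial learning]\label{th:main}
The functions on $n$ variables that have a base of size at most $m$ can be learnt with $n^{O(\log^2m)}$ membership and equivalence queries, in time $n^{O(\log^2m\log\log m)}$.
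\end{theorem}

By Lemma~\ref{lem:bases}, this covers the classes discussed in the introduction.

\begin{corollary}[Learning lists]\label{cor:classes}
Monotone term decision lists of size $m$ can be learnt in time $n^{O(\log^2m\log\log m)}$. The same holds for AND-decision trees with $m$ leaves, and for exclusive-ors of any number of nested monotone DNF formulas with $m$ terms in total.
\end{corollary}

The standard simulation of equivalence queries by random examples~\cite{Ang88} turns this into a quasi-polynomial distribution-free PAC algorithm with membership queries.

In the rest of the section we fix a target $f$ and a base $\cT$ of $f$ with $|\cT|\le m$. The learner does not know $\cT$. We set
\[
s=\lfloor\log m\rfloor+1,\qquad M=m^{s+1},\qquad \kappa=\lfloor\log n\rfloor+1,
\]
and we let $r$ be the least odd integer with $r\ge10\log M$. Thus $2^s>m$, and both $\log M$ and $r$ are in $O(\log^2m)$.

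\subsection{Main algorithm}

We first describe the ingredients of the algorithm. The proofs of the two main ones, Propositions~\ref{prop:atom} and~\ref{prop:split}, are given in Section~\ref{sec:key}.

\paragraph*{Atoms.}
An \emph{atom} is a union of $s+1$ members of $\cT$, not necessarily distinct. There are at most $M$ atoms, and $\emptyset$ is one of them. The next proposition says that, given any number of deletions that each change the value of an input, we can find one atom that is destroyed by at least half of them.

\begin{proposition}[Finding an atom]\label{prop:atom}
There is a procedure $\FindAtom(z;w_1,\dots,w_\ell)$ with the following property. Let $\ell\ge1$, and let $w_1,\dots,w_\ell$ be subsets of $z$, not necessarily distinct, with $f(w_i)\ne f(z)$ for all $i$. Then the procedure returns an atom $y\subseteq z$ such that $y\nsubseteq w_i$ for at least $\ell/2$ indices $i$. It uses only membership queries and runs in time $\ell^{s+1}\poly(n,s)$.
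\end{proposition}

\paragraph*{Positions.}
Let $\cA$ be a family of at most $M$ subsets of $[n]$; in the algorithm, it is the family of atoms found so far. A \emph{position} is a triple $(z,F,k)$ with $F\subseteq z\subseteq[n]$ and $k\in\mathbb N$, such that
\[
|A\setminus F|\le k\qquad\text{for all }A\in\cA[z].
\]
Here $z$ is the input whose value we want to predict, and $F$ is a set of \emph{frozen} variables, which will never be deleted. A sequence $(A_1,\dots,A_j)$ of members of $\cA[z]$ is \emph{spread} if
\[
|A_i\setminus(F\cup A_1\cup\dots\cup A_{i-1})|>k/2\qquad\text{for all }i\in[j].
\]
We let $\Spread(z,F,k)$ be the set of spread sequences of length exactly $60$. If this set is empty, we can halve $k$ by freezing a few members of $\cA$.

\begin{lemma}[Freezing]\label{lem:freeze}
Let $(z,F,k)$ be a position with $k\ge1$ and $\Spread(z,F,k)=\emptyset$. In time $\poly(n,M)$ we can compute a set $F'$, which is the union of $F$ and fewer than $60$ members of $\cA[z]$, such that $(z,F',\lfloor k/2\rfloor)$ is a position.
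\end{lemma}
\begin{proof}
Starting from the empty sequence, extend a spread sequence for as long as possible. This ends with a sequence $(A_1,\dots,A_j)$ where $j<60$. Let $F'=F\cup A_1\cup\dots\cup A_j\subseteq z$. As the sequence cannot be extended, $|A\setminus F'|\le k/2$ for all $A\in\cA[z]$.
\end{proof}

Otherwise, we can halve the number of spread sequences by deleting variables, and we can do so in $r$ ways such that each member of $\cA[z]$ survives most of them. Note that $(z\setminus B,F,k)$ is a position for every $B\subseteq z\setminus F$.

\begin{proposition}[Splitting]\label{prop:split}
Let $(z,F,k)$ be a position with $k\ge1$ and $\Spread(z,F,k)\neq\emptyset$. In time $\poly(n,M)$ we can compute sets $B_1,\dots,B_r\subseteq z\setminus F$ such that:
\begin{enumerate}
\item[(a)] every $A\in\cA[z]$ meets $B_i$ for fewer than $r/4$ indices $i$;
\item[(b)] $|\Spread(z\setminus B_i,F,k)|\le\frac12|\Spread(z,F,k)|$ for all $i\in[r]$.
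\end{enumerate}
\end{proposition}

Freezing and splitting are deterministic and make no queries.

\paragraph*{Hypotheses.}

\begin{definition}[Majority tree]\label{def:tree}
For $x\subseteq[n]$, the tree $\Tree_\cA(x)$ has its nodes labelled by positions. The root is labelled $(x,\emptyset,n)$. A node labelled $(z,F,k)$ is of one of three kinds.
\begin{itemize}
\item If $k=0$, it is a \emph{leaf}.
\item If $k\ge1$ and $\Spread(z,F,k)=\emptyset$, it is a \emph{freezing node}. It has one child, labelled by the position $(z,F',\lfloor k/2\rfloor)$ of Lemma~\ref{lem:freeze}.
\item Otherwise, it is a \emph{splitting node}. It has $r$ children, labelled $(z\setminus B_i,F,k)$ for the sets $B_1,\dots,B_r$ of Proposition~\ref{prop:split}.
\end{itemize}
\end{definition}

We show in Lemma~\ref{lem:size} that this tree is finite. Given a second family $\cP\subseteq2^{[n]}$, we assign to each node a \emph{vote} in $\{0,1\}$. A leaf labelled $(z,F,0)$ votes $1$ if and only if $F\in\cP$. Every other node votes as the majority of its children; there are no ties, since the number of children is odd. The hypothesis $h_{\cA,\cP}$ maps $x$ to the vote of the root of $\Tree_\cA(x)$.

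\paragraph*{The learner.}
A node labelled $(z,F,k)$ is \emph{faulty} if its vote differs from $f(z)$. This can be tested with one membership query. On a counterexample the root is faulty. Algorithm~\ref{alg:main} then moves down to a faulty node with no faulty child, and uses it to enlarge $\cA$ or $\cP$.

\begin{algorithm}[ht]
\caption{Learning a function with a base of size at most $m$}\label{alg:main}
\begin{algorithmic}[1]
\State $\cA\gets\emptyset$; $\cP\gets\emptyset$
\While{the equivalence query $h_{\cA,\cP}$ returns a counterexample $x$}
  \State compute $\Tree_\cA(x)$ and its votes; $\nu\gets$ the root
  \While{$\nu$ has a faulty child}
    \State $\nu\gets$ a faulty child of $\nu$
  \EndWhile
  \State $(z,F,k)\gets$ the label of $\nu$\label{line:node}
  \If{$\nu$ is a splitting node, with sets $B_1,\dots,B_r$}
    \State $w_1,\dots,w_\ell\gets$ the sets $z\setminus B_i$ with $f(z\setminus B_i)\ne f(z)$, keeping repetitions
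    \State add $\FindAtom(z;w_1,\dots,w_\ell)$ to $\cA$
  \ElsIf{$f(F)\ne f(z)$}
    \State add $\FindAtom(z;F)$ to $\cA$
  \Else
    \State add $F$ to $\cP$
  \EndIf
\EndWhile
\State \Return $h_{\cA,\cP}$
\end{algorithmic}
\end{algorithm}

\subsection{Complexity analysis}

We bound the size of the majority trees, and then the number of counterexamples.

\begin{lemma}\label{lem:size}
Let $|\cA|\le M$. Then $\Tree_\cA(x)$ has height at most $D=\kappa(60\log M+2)$ and can be computed in time $n^{O(\log^2m\log\log m)}$. For each leaf labelled $(z,F,0)$, the set $F$ is a union of at most $60\kappa$ members of $\cA$.
\end{lemma}
\begin{proof}
Along a branch, $k$ starts at $n$, is replaced by $\lfloor k/2\rfloor$ at each freezing node, and is unchanged at splitting nodes. Hence a branch has at most $\kappa$ freezing nodes. The set $F$ starts empty and changes only at these nodes, so Lemma~\ref{lem:freeze} gives the last statement.

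At a splitting node we have $1\le|\Spread(z,F,k)|\le M^{60}$, and this number is at least halved in each child. Therefore a branch has at most $60\log M+1$ splitting nodes for each of the $\kappa$ positive values of $k$. This gives the bound on the height.

The tree has at most $r^{D+1}$ nodes, and each of them is processed in time $\poly(n,M)$. The time bound follows from $D=O(\log n\log^2m)$ and $\log r=O(\log\log m)$.
\end{proof}

We say that $(\cA,\cP)$ is \emph{sound} if every member of $\cA$ is an atom, and every $F\in\cP$ is a union of at most $60\kappa$ atoms and satisfies $f(F)=1$. In that case $|\cA|\le M$ and, as $\emptyset$ is an atom, $|\cP|\le M^{60\kappa}$.

\begin{lemma}[Progress]\label{lem:progress}
Suppose that $(\cA,\cP)$ is sound at the start of an iteration of the outer loop of Algorithm~\ref{alg:main}. Then this iteration adds a new element to $\cA$ or to $\cP$, and the resulting pair is sound.
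\end{lemma}
\begin{proof}
At line~\ref{line:node}, the node $\nu$ is faulty and has no faulty child. It is not a freezing node, because a freezing node has the same set $z$ and the same vote as its child. Three cases remain.

\emph{The node $\nu$ is a splitting node.} Its $i$-th child is not faulty, so it votes $f(z\setminus B_i)$. The majority of these votes differs from $f(z)$, so $\ell>r/2$. By Proposition~\ref{prop:atom}, the algorithm obtains an atom $y\subseteq z$ such that $y\nsubseteq z\setminus B_i$ for more than $r/4$ indices $i$. For these indices $y$ meets $B_i$. By Proposition~\ref{prop:split}(a), we have $y\notin\cA$.

\emph{The node $\nu$ is a leaf and $f(F)\ne f(z)$.} By Proposition~\ref{prop:atom} with $\ell=1$, the algorithm obtains an atom $y\subseteq z$ with $y\nsubseteq F$. Since $(z,F,0)$ is a position, all members of $\cA[z]$ are contained in $F$. Hence $y\notin\cA$.

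\emph{The node $\nu$ is a leaf and $f(F)=f(z)$.} Then the vote of $\nu$ differs from $f(F)$. If $F$ belonged to $\cP$, both would be $1$, by soundness. So $F\notin\cP$, the vote is $0$, and $f(F)=1$. By Lemma~\ref{lem:size}, $F$ is a union of at most $60\kappa$ atoms, so adding it preserves soundness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The initial pair is sound, and no element is ever removed. By Lemma~\ref{lem:progress}, the algorithm receives at most $M+M^{60\kappa}=n^{O(\log^2m)}$ counterexamples. It therefore terminates, and it does so only when $h_{\cA,\cP}=f$.

Each iteration makes $O(rD)$ membership queries on its way down the tree, and at most $r^{s+1}\poly(n,s)$ inside $\FindAtom$. Both quantities are bounded by $n^{O(\log^2m)}$, which gives the bound on the number of queries. By Lemma~\ref{lem:size} and the bound on $|\cP|$, computing the votes and writing a circuit for $h_{\cA,\cP}$ take time $n^{O(\log^2m\log\log m)}$ per iteration.
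\end{proof}

\begin{remark}
The learner does not need to be given $m$. It can try $m=4,8,16,\dots$, abandoning a run when $\FindAtom$ fails, when $|\cA|$ exceeds $M$, or when the bounds above are exceeded. A wrong guess cannot produce a wrong output, since the output has passed an equivalence query.
\end{remark}

\subsection{Finding atoms and splitting positions}\label{sec:key}

It remains to prove Propositions~\ref{prop:atom} and~\ref{prop:split}.

\paragraph*{Finding atoms.}
Let $u_1,\dots,u_s\subseteq z$. The procedure $\Shrink(z;u_1,\dots,u_s)$ starts from $y=z$ and maintains the conditions
\begin{equation}\label{eq:inv}
f(y)=f(z)\qquad\text{and}\qquad f(y\cap u_i)=f(u_i)\quad\text{for all }i\in[s].
\end{equation}
As long as some element can be deleted from $y$ without violating~\eqref{eq:inv}, it deletes one. It then returns $y$. This takes $O(sn^2)$ membership queries.

\begin{lemma}\label{lem:shrink}
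Suppose that $f(u_i)\ne f(z)$ for all $i\in[s]$, and let $y=\Shrink(z;u_1,\dots,u_s)$. Then $y$ is an atom, and there is a single $t\in\cT$ such that $t\subseteq y$ and $t\nsubseteq u_i$ for all $i\in[s]$.
\end{lemma}
\begin{proof}
Choose in $\cT$ a witness $t$ for $y$ and a witness $t_i$ for each $y\cap u_i$. These sets are contained in $y$. Suppose that some $v\in y$ belongs to none of them. Then $y\setminus\{v\}\in[t,y]$, and $(y\setminus\{v\})\cap u_i\in[t_i,y\cap u_i]$ for all $i$. So $y\setminus\{v\}$ satisfies~\eqref{eq:inv}, and the procedure would not have stopped. Hence $y=t\cup t_1\cup\dots\cup t_s$ is an atom.

If $t\subseteq u_i$ for some $i$, then $y\cap u_i\in[t,y]$. This gives $f(u_i)=f(y\cap u_i)=f(y)=f(z)$, a contradiction.
\end{proof}

The set $t$ in this lemma comes from a family of only $m$ sets. This is why avoiding $s$ well-chosen subsets forces it to avoid many more.

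\begin{proof}[Proof of Proposition~\ref{prop:atom}]
The procedure computes $y=\Shrink(z;w_{i_1},\dots,w_{i_s})$ for every tuple $(i_1,\dots,i_s)\in[\ell]^s$. It returns the first $y$ such that $y\nsubseteq w_i$ for at least $\ell/2$ indices $i$. The running time is as stated, and by Lemma~\ref{lem:shrink} every candidate $y$ is an atom contained in $z$. We show that some tuple succeeds.

For $t\in\cT$, let $I_t=\{i\in[\ell]\mid t\nsubseteq w_i\}$, and call $t$ \emph{weak} if $|I_t|<\ell/2$. The number of tuples that lie in $(I_t)^s$ for some weak $t$ is at most $m(\ell/2)^s<\ell^s$. So there is a tuple that lies in $(I_t)^s$ for no weak $t$. Let $y$ be the set computed for this tuple. By Lemma~\ref{lem:shrink}, there is $t\in\cT$ with $t\subseteq y$ such that the tuple lies in $(I_t)^s$. This $t$ is not weak, and $y\nsubseteq w_i$ for all $i\in I_t$.
\end{proof}

\paragraph*{Splitting positions.}
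Fix a position $(z,F,k)$ with $k\ge1$ and $\Spread(z,F,k)\ne\emptyset$. In particular, $\cA[z]\ne\emptyset$. We first construct one set that spares most of $\cA[z]$ with respect to given weights.

\begin{lemma}\label{lem:block}
Given positive integer weights on $\cA[z]$, we can compute a set $B\subseteq z\setminus F$ such that:
\begin{enumerate}
\item the members of $\cA[z]$ that meet $B$ carry at most $1/10$ of the total weight;
\item $|\Spread(z\setminus B,F,k)|\le\frac12|\Spread(z,F,k)|$.
\end{enumerate}
The computation is deterministic and takes time polynomial in $n$, $M$ and the bit length of the weights.
\end{lemma}
\begin{proof}
Put each element of $z\setminus F$ in $B$ independently with probability $p=1/(20k)$. Let $X$ be the fraction of the weight carried by the members of $\cA[z]$ that meet $B$. Each member has at most $k$ elements outside $F$, so $\mathbb E[X]\le pk=1/20$.

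The set $\Spread(z\setminus B,F,k)$ consists exactly of the sequences in $\Spread(z,F,k)$ whose union is disjoint from $B$. Let $Y$ be the fraction of such sequences. The union of a spread sequence of length $60$ has more than $30k$ elements in $z\setminus F$. Hence $\mathbb E[Y]\le(1-p)^{30k}\le e^{-3/2}<1/4$.

It follows that $\mathbb E[10X+2Y]<1$. Any outcome with $10X+2Y<1$ has both required properties. We find one by the method of conditional expectations: we decide the elements of $z\setminus F$ one at a time, never increasing the conditional expectation of $10X+2Y$. Given some of the decisions, the probability that a fixed set is disjoint from $B$ is $0$ or $(1-p)^j$, where $j$ is the number of its undecided elements. Each conditional expectation is therefore an explicit sum of at most $M+M^{60}$ rational numbers, and can be computed exactly in polynomial time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
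Start with weight $1$ on every member of $\cA[z]$. For $i=1,\dots,r$, let $B_i$ be given by Lemma~\ref{lem:block} for the current weights, and then double the weight of every member that meets $B_i$. The weights have at most $r+1$ bits, so the total time is $\poly(n,M)$. Property~(b) holds by construction.

Each step multiplies the total weight by at most $1.1$. If $A\in\cA[z]$ meets $B_i$ for $j$ indices $i$, then its final weight is $2^j\le M\cdot1.1^r$. Since $\log M\le r/10$ and $\log1.1<0.14$, we get $j\le0.24\,r<r/4$, which is~(a).
\end{proof}

\section{Learning lists of small width}\label{sec:width}

When the terms are short, we can afford to enumerate all the short subsets of a union of few terms. This leads to a faster algorithm, whose hypotheses are given by zero-sum games.

\begin{theorem}[Learning lists of small width]\label{th:width}
Let $k\ge1$. The functions that have a base of at most $m$ sets, each of size at most $k$, can be learnt with at most $m$ equivalence queries, in time $\poly(n,m)\cdot(k+\log m)^{O(k)}$. In particular, this holds for lists of size $m$ and width $k$.
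\end{theorem}
\begin{proof}
Let $\cT$ be such a base of the target $f$. Let $\sigma$ be the least positive integer such that $2^\sigma>mK$, where $K=(3(\sigma+1))^k$. Then $\sigma=O((k+\log m)^2)$, so $K=(k+\log m)^{O(k)}$. A set of size at most $(\sigma+1)k$ has at most $K$ subsets of size at most $k$.

The learner maintains a family $\cY$, initially $\{\emptyset\}$, and asks for $f(c\cup c')$ for all $c,c'\in\cY$. For an input $x$, let
\[
\val(x)=\max_\mu\min_{c\in\cY[x]}\Pr_{c'\sim\mu}[f(c\cup c')=1]=\min_\mu\max_{c\in\cY[x]}\Pr_{c'\sim\mu}[f(c\cup c')=1],
\]
where $\mu$ ranges over the probability distributions on $\cY[x]$. The equality follows from the minimax theorem and the symmetry of $c\cup c'$. The hypothesis outputs $1$ on $x$ if and only if $\val(x)\ge1/2$. It can be evaluated in time $\poly(n,|\cY|)$ by linear programming.

We claim that, as long as $|\cY|\le mK$, a counterexample allows the learner to add at most $K$ sets to $\cY$, one of which is a new member of $\cT$. Since $\emptyset\in\cT$ is present from the start, induction then shows that there are at most $m-1$ counterexamples and that $|\cY|\le mK$ throughout. The theorem follows.

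Let $x$ be a counterexample and $b=f(x)$. There is a distribution $\mu$ on $\cY[x]$ such that
\[
\Pr_{c'\sim\mu}[f(c\cup c')=b]\le1/2\qquad\text{for all }c\in\cY[x].
\]
It is given by the first expression for $\val(x)$ if $b=0$, and by the second one if $b=1$. By averaging, for each $\cC\subseteq\cY[x]$ there is $c'\in\cY[x]$ such that $f(c\cup c')=b$ for at most half of the sets $c\in\cC$. As $|\cY|<2^\sigma$, the learner can greedily choose $c_1,\dots,c_\sigma\in\cY[x]$ such that
\begin{equation}\label{eq:none}
\text{no $c\in\cY[x]$ satisfies $f(c\cup c_i)=b$ for all $i\in[\sigma]$.}
\end{equation}
Let $u=c_1\cup\dots\cup c_\sigma$. Starting from $x$, the learner deletes elements outside $u$, one at a time, for as long as this can be done while keeping the value $b$. Let $y$ be the resulting set. The learner adds to $\cY$ all subsets of $y$ of size at most $k$.

Let $t\in\cT$ be a witness for $y$. Any element of $y\setminus(u\cup t)$ could still be deleted, so $y=u\cup t$ and $|y|\le(\sigma+1)k$. Thus at most $K$ sets are added, and $t$ is one of them. For every $i$ we have $t\cup c_i\in[t,y]$, so $f(t\cup c_i)=b$. Since $t\subseteq x$, property~\eqref{eq:none} shows that $t$ was not in $\cY$ before.
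\end{proof}

\section{Hardness of proper learning}\label{sec:hard}

\subsection{Statements of the results}

We now turn to learners whose hypotheses are lists. The size of these hypotheses is limited only by the running time.

\begin{theorem}[Hardness of proper learning]\label{th:hard}
\leavevmode
\begin{enumerate}
\item Unless $\PTime=\NP$, monotone term decision lists cannot be properly learnt from membership and equivalence queries in time $\poly(n,m)$.
\item There is $\beta>0$ such that, unless $\NP\subseteq\QP$, they cannot be properly learnt in time $2^{O((\log nm)^{1+\beta})}$.
\end{enumerate}
\end{theorem}

The same construction applies when the target is given explicitly.

\begin{corollary}[Hardness of minimisation]\label{cor:min}
Let $c\ge1$ be an integer. Unless $\PTime=\NP$, no polynomial-time algorithm transforms every list $L$ over $n$ variables into an equivalent list of size at most $(n\cdot\mathrm{opt})^c$, where $\mathrm{opt}$ is the minimal size of a list equivalent to $L$.
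\end{corollary}

We reduce from graph colouring. We write $\chi(G)$ for the chromatic number of a graph $G$, and $N$ for its number of vertices. An algorithm has \emph{ratio} $\rho(N)$ if it properly colours every sufficiently large graph $G$ with at most $\rho(N)\chi(G)$ colours.

\begin{theorem}[Zuckerman~\cite{Zuc07}]\label{th:zuck}
\leavevmode
\begin{enumerate}
\item For every $\varepsilon>0$, no polynomial-time algorithm has ratio $N^{1-\varepsilon}$, unless $\PTime=\NP$.
\item There is $\gamma\in(0,1)$ such that no quasi-polynomial-time algorithm has ratio $N/2^{(\log N)^{1-\gamma}}$, unless $\NP\subseteq\QP$.
\end{enumerate}
\end{theorem}

\subsection{The reduction}

Let $G=(V,E)$ be a simple graph with $N\ge2$ vertices, where edges are two-element subsets of $V$, and let $d\ge1$. We use the $n=dN$ variables $V\times[d]$. For an input $x\subseteq V\times[d]$ and $i\in[d]$, let
\[
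Z_i(x)=\{v\in V\mid(v,i)\notin x\}
\]
be the set of vertices missing from the $i$-th copy of $V$. We define $f_{G,d}$ by
\[
f_{G,d}(x)=0\quad\iff\quad Z_i(x)\in E\text{ for some }i\in[d].
\]
An input $x$ is a \emph{test point} if $|Z_i(x)|\le2$ for all $i$. There are at most $N^{2d}$ test points.

\paragraph*{From colourings to lists.}
The function $f_{G,d}$ can be evaluated without knowing any colouring of $G$, but a colouring yields a short list for it. What matters in the next bound is that the exponent of $N$ does not depend on $d$.

\begin{lemma}\label{lem:upper}
If $\chi(G)\le q$, then $f_{G,d}$ is computed by a list of size at most $N^2(q+1)^d$. Given a $q$-colouring, this list can be built in time polynomial in that bound.
\end{lemma}
\begin{proof}
Let $I_1,\dots,I_q$ be the colour classes. By induction on $j\le d$, we build a list $L_j$ that outputs $0$ exactly when $Z_i(x)\in E$ for some $i\le j$. The list $L_0$ consists of the rule $(\emptyset,1)$. For $S\subseteq V$, let $\tau_j(S)=(V\setminus S)\times\{j\}$, so that $\tau_j(S)\subseteq x$ if and only if $Z_j(x)\subseteq S$. The list $L_j$ is the concatenation of three parts:
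\begin{enumerate}
\item for each $a\in[q]$, a copy of $L_{j-1}$ in which every term $t$ is replaced by $t\cup\tau_j(I_a)$;
\item for each $e\in E$, the rule $(\tau_j(e),0)$;
\item an unchanged copy of $L_{j-1}$.
\end{enumerate}

Suppose first that $Z_j(x)$ is contained in a colour class, and let $I_a$ be the first such class. Then $Z_j(x)$ is not an edge. No rule in the earlier copies applies, and the last rule in the copy for $I_a$ does. So a rule of this copy fires, and $L_j(x)=L_{j-1}(x)$, as required.

Otherwise, no rule of the first part applies, and $|Z_j(x)|\ge2$. A rule $(\tau_j(e),0)$ then applies exactly when $Z_j(x)=e$. So $L_j(x)=0$ if $Z_j(x)$ is an edge, and $L_j(x)=L_{j-1}(x)$ if it is not.

The sizes satisfy $|L_j|=(q+1)|L_{j-1}|+|E|$. As $q\ge1$, this gives $|L_j|+|E|\le(q+1)(|L_{j-1}|+|E|)$. Hence $|L_d|\le(q+1)^d(1+|E|)\le N^2(q+1)^d$.
\end{proof}

\paragraph*{From lists to colourings.}

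\begin{lemma}\label{lem:lower}
Given a list $L$ of size $\ell$ that agrees with $f_{G,d}$ on all test points, we can properly colour $G$ with at most $\ell^{1/d}\ln N+1$ colours, in time $\poly(\ell,N^d)$.
\end{lemma}
\begin{proof}
We show how to find, in any non-empty $W\subseteq V$, an independent set of size at least $|W|/\ell^{1/d}$. For $\bar v=(v_1,\dots,v_d)\in W^d$, let $x_{\bar v}$ be the test point with $Z_i(x_{\bar v})=\{v_i\}$ for all $i$. We have $L(x_{\bar v})=f_{G,d}(x_{\bar v})=1$. By enumerating $W^d$, we find a rule $(t,1)$ and a set $R\subseteq W^d$ of size at least $|W|^d/\ell$ such that this rule fires on $x_{\bar v}$ for all $\bar v\in R$.

We claim that each projection $R_i=\{v_i\mid\bar v\in R\}$ is independent. Let $\bar u,\bar v\in R$ with $u_i\ne v_i$, and let $x'=x_{\bar v}\setminus\{(u_i,i)\}$. This is a test point with $Z_i(x')=\{u_i,v_i\}$. Since $t\subseteq x_{\bar u}$, we have $(u_i,i)\notin t$, and so $x'\in[t,x_{\bar v}]$. By Remark~\ref{rmk:interval}, $f_{G,d}(x')=L(x')=1$. Thus $\{u_i,v_i\}\notin E$, which proves the claim. As $|R|\le\prod_i|R_i|$, some $R_i$ has size at least $|W|/\ell^{1/d}$.

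Starting from $W=V$, we repeatedly give a new colour to such a set and remove it from $W$. After $j$ steps, at most $N\exp(-j/\ell^{1/d})$ vertices remain. This is less than $1$ once $j>\ell^{1/d}\ln N$.
\end{proof}

\paragraph*{Simulating a learner.}

\begin{proposition}\label{prop:sim}
Suppose that lists can be properly learnt in time $T(n,m)$, for a time-constructible function $T$. Let $q,d\ge1$ and $T_0=T(dN,N^2(q+1)^d)$. Given $G$, $q$ and $d$, we can compute in time $\poly(N^d,T_0)$ a proper colouring of $G$ with at most $\rho\cdot\chi(G)$ colours, where
\[
\rho=\max\Bigl\{T_0^{1/d}\ln N+1,\ \frac N{q+1}\Bigr\}.
\]
\end{proposition}
\begin{proof}
We run the learner with $n=dN$ and $m=N^2(q+1)^d$ for at most $T_0$ steps, and answer its membership queries according to $f_{G,d}$. Whenever it submits or outputs a list, we compare this list with $f_{G,d}$ on all test points. If they agree, we stop and return the colouring of Lemma~\ref{lem:lower}. If they disagree and the list was an equivalence query, we answer with a test point on which they differ. If the simulation ends without a colouring, we give each vertex its own colour.

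Suppose that $\chi(G)\le q$. By Lemma~\ref{lem:upper}, $f_{G,d}$ is a target of size at most $m$, and all our answers are valid for it. Within $T_0$ steps, the learner therefore produces a list that is correct on all test points. This list has size at most $T_0$, so we use at most $T_0^{1/d}\ln N+1$ colours. If instead $\chi(G)\ge q+1$, we use at most $N\le\frac N{q+1}\chi(G)$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
For the first item, suppose that there is a proper learner with $T(n,m)=(nm)^c$, for an integer $c\ge1$. We apply Proposition~\ref{prop:sim} with the constant $d=8c$ and with $q=\lfloor N^{1/d}\rfloor$. Then $m\le2^dN^3$ and $nm\le d2^dN^4$, so $T_0^{1/d}=O(N^{1/2})$. Moreover, $N/(q+1)\le N^{1-1/d}$. We obtain a polynomial-time algorithm with ratio $N^{1-1/d}$, and Theorem~\ref{th:zuck} gives $\PTime=\NP$.

For the second item, take $\gamma$ from Theorem~\ref{th:zuck}; by decreasing it, we may assume that it is rational. Let $\beta=\gamma/2$, and suppose that there is a proper learner with $\log T(n,m)=O((\log nm)^{1+\beta})$. Writing $\lambda=\log N$, we take
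\[
d=\lfloor\lambda^\gamma\rfloor\qquad\text{and}\qquad q=2^{\lceil\lambda^{1-\gamma}\rceil}.
\]
For large $N$ we have $(q+1)^d\le2^{\lambda+2\lambda^\gamma}\le N^2$, so $nm\le N^6$. Hence $\log T_0=O(\lambda^{1+\beta})$, and the algorithm of Proposition~\ref{prop:sim} runs in quasi-polynomial time. Also, $(\log T_0)/d=O(\lambda^{1-\gamma/2})$, so $T_0^{1/d}\ln N+1=N^{o(1)}$. For large $N$, the ratio is thus at most $N/2^{\lambda^{1-\gamma}}$, and Theorem~\ref{th:zuck} gives $\NP\subseteq\QP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Let $d=8c$ and $q=\lfloor N^{1/d}\rfloor$. Lemma~\ref{lem:upper}, applied to the trivial $N$-colouring, gives in polynomial time a list for $f_{G,d}$. We run the assumed algorithm on this list, and apply Lemma~\ref{lem:lower} to its output. If $\chi(G)\le q$, then $\mathrm{opt}\le2^dN^3$, and we obtain a colouring with $O(N^{1/2}\ln N)$ colours. Otherwise $\chi(G)>N^{1/d}$, and we use at most $N$ colours. So we achieve ratio $N^{1-1/d}$ in polynomial time, and $\PTime=\NP$ by Theorem~\ref{th:zuck}.
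\end{proof}

\section{Conclusion}

We have obtained the following answers on learning general monotone term decision lists from membership and equivalence queries.
\begin{itemize}
\item With unrestricted hypotheses, quasi-polynomial time suffices, whatever the number of alternations (Theorem~\ref{th:main}). For lists of polynomial size and logarithmic width, time $n^{O(\log\log n)}$ suffices (Theorem~\ref{th:width}).
\item With lists as hypotheses, polynomial time does not suffice unless $\PTime=\NP$ (Theorem~\ref{th:hard}).
\end{itemize}
The reduction also explains why our main algorithm does not look for the terms of the target: the terms of a short list can encode a graph colouring on which the function itself does not depend.

Our upper and lower bounds concern different kinds of hypotheses, so two questions remain. We do not know whether an unrestricted learner can run in polynomial time, nor whether a proper learner can run in quasi-polynomial time.

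\end{document}
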